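\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of a stable local limit theorem]{A short proof of the local central limit theorem for heavy-tailed random variables with a fractional Edgeworth expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiarini, Jara and Ruszel obtained the sharp rate in the local central limit theorem for integer-valued random variables with a fractional Edgeworth expansion of index $\alpha\in(0,2)$. We reduce their theorem, with skewness and drift allowed, to one Gamma integral. Once the lattice characteristic function is extended by zero, two inequalities for a single step of the walk hold on the whole line, and the inversion integral need not be divided into regions. As by-products we find the exact leading constant of the error and improve the remainders in their potential kernel expansions for repaired laws.
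\end{abstract}

\maketitle

\section{Introduction and overview of the results}

A local central limit theorem (LCLT) compares the $n$-step probabilities $p^n_X$ of a random walk on $\Z$ with the density $p^n_{\bar X}$ of a sum of $n$ stable random variables. For a Gaussian limit, the size of the error is governed by the cumulants of the step $X$. For a limit of index $\alpha<2$ the variance is infinite, and another measure of the distance between $X$ and $\bar X$ is needed. For densities, pseudo-moments \cite{BKV} and ideal metrics \cite{RY} have served this purpose.

On the lattice, Chiarini, Jara and Ruszel \cite{CJR} use an expansion of the characteristic function $\phi_X$ in fractional powers of $|\theta|$. Their main result on convergence rates, \cite[Theorem 3.1]{CJR}, is
\begin{equation}\label{eq:main}
\sup_{x\in\Z}\big|p^n_X(x)-p^n_{\bar X}(x)\big|\lesssim n^{-\frac{\beta_1+1-\alpha}{\alpha}},
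\end{equation}
where $\beta_1$ is the first exponent above $\alpha$ generated by the expansion. The purpose of this article is to give a simpler proof of \eqref{eq:main}.

\subsection*{Overview of the results}

\subsubsection*{1. Local central limit theorem}
The classical proof of the stable LCLT, without a rate, bounds four integrals; see \cite[Theorem 4.2.1]{IL} and the account in \cite{SW}. The closest predecessors of \eqref{eq:main} that we know come from the study of the stochastic heat equation. Joseph, Khoshnevisan and Mueller \cite[Proposition 3.1]{JKM} treat symmetric continuous-time walks with $\alpha>1$, with a logarithmic loss; see also \cite[Section 3]{FJL}. Joseph \cite[Theorem A.1]{J} obtains a bound of the form \eqref{eq:main} for a class of discrete-time walks. The proofs in \cite{FJL,J,CJR} also break the error into several integrals, which are estimated separately.

We avoid this decomposition. Put $\psi=\phi_{\bar X}$ and $f=\phi_X\mathbf 1_{[-\pi,\pi]}$. For \emph{every} real $\theta$ one has
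\[
|f-\psi|\le C|\theta|^{\beta_1}\qquad\text{and}\qquad |f|,\,|\psi|\le e^{-c|\theta|^\alpha}.
\]
Hence $|f^n-\psi^n|\le Cn|\theta|^{\beta_1}e^{-c(n-1)|\theta|^\alpha}$, and integration over $\R$ gives \eqref{eq:main}. Apart from calculus, the proof uses only Fourier inversion.

The ingredients are classical, and our contribution is the way they are combined. Factorising $f^n-\psi^n$ is the Fourier form of Lindeberg's replacement argument \cite{Lin}, and its higher-order versions are Bergstr\"om's expansions \cite{Ber}. The bound on $|f|$ is the stable analogue of \cite[Lemma 2.3.2]{LL}. In numerical analysis, the same pattern is the principle that consistency and stability imply convergence \cite{LR,BTW}.

\subsubsection*{2. Green's function estimates}
For repaired laws, \cite[Theorems 3.5(i), 3.7 and 3.8]{CJR} give expansions of the potential kernel and the Green's function with polynomially small remainders. The proofs use H\"older estimates for quotients and, for $\alpha>1$, a Littlewood--Paley decomposition. Extension by zero helps here too: Theorem \ref{thm:green} obtains all three expansions, with smaller remainders, from one estimate. It relies on two well-known facts, the half-period shift for Fourier coefficients \cite[Chapter II]{Zyg} and the subadditivity of the square root of a real negative definite function \cite{BF}. This part plays no role in the proof of \eqref{eq:main}.

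\subsection*{Structure of the article}
Section \ref{sec:def} fixes the notation and Section \ref{sec:results} contains the statements. Section \ref{sec:disc} compares the two proofs of \eqref{eq:main} and comments on the hypotheses. The local limit theorems are proved in Section \ref{sec:lclt}, and the Green's function estimates in Section \ref{sec:green}.

\section{Definitions}\label{sec:def}

Let $S_n$ be the sum of $n$ independent copies of a non-constant integer-valued random variable $X$. Write $p^n_X(x)=\mathbb P(S_n=x)$ and $\phi_X(\theta)=\E[e^{i\theta X}]$. For a random variable $Y$ with a density, $p^n_Y$ denotes the $n$-fold convolution of that density. Constants implied by $\lesssim$ and $\OO$ depend only on the law of $X$.

The \emph{span} $h$ of $X$ is the greatest common divisor of the differences between its atoms, and $X$ is \emph{aperiodic} if $h=1$. We have $|\phi_X(\theta)|=1$ exactly when $e^{i\theta X}$ is almost surely constant, that is, when $h\theta\in2\pi\Z$. Thus
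\begin{equation}\label{eq:span}
|\phi_X(\theta)|<1\qquad\text{for }0<|\theta|\le\pi/h.
\end{equation}

The following is the class of \cite[Definition 2.2]{CJR}, written with the terms of order at most $\alpha$ grouped together.

\begin{definition}\label{def:adm}
Let $\alpha\in(0,2)$ and let $R_\alpha\subset(\alpha,2+\alpha)\cup\{1\}$ be finite. We call $X$ \emph{admissible}, with index $\alpha$ and regularity set $R_\alpha$, if, as $\theta\to0$,
\begin{equation}\label{eq:adm}
\phi_X(\theta)=1+z(\theta)+\sum_{\beta\in R_\alpha,\ \beta>\alpha}(\mu_\beta+i\mu'_\beta\sgn\theta)|\theta|^\beta+\OO(|\theta|^{2+\alpha}),
\end{equation}
where
\[
z(\theta)=i\varrho\theta-(\mu_\alpha-i\mu'_\alpha\sgn\theta)|\theta|^\alpha .
\]
All coefficients are real, $\mu_\alpha>0$, and $\varrho=0$ unless $\alpha>1$ and $1\in R_\alpha$. If $\alpha=1$, then $X$ is also assumed symmetric.
\end{definition}

The associated stable random variable $\bar X$ is the limit in law of $\varrho+n^{-1/\alpha}(S_n-n\varrho)$. It satisfies
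\[
\phi_{\bar X}(\theta)=e^{z(\theta)},\qquad |\phi_{\bar X}(\theta)|=e^{-\mu_\alpha|\theta|^\alpha}.
\]
Let $J_\alpha$ be the set of numbers in $(\alpha,2+\alpha)$ that are sums of elements of $R_\alpha\cup\{\alpha\}$, with repetitions allowed, and put
\[
\beta_1=\min\big(J_\alpha\cup\{2+\alpha\}\big)>\alpha .
\]
The set $J_\alpha$ contains every exponent in the sum in \eqref{eq:adm}. It also contains $2\alpha$, and it contains $2=1+1$ if $\varrho\ne0$. Therefore
\begin{equation}\label{eq:local}
\phi_X(\theta)=1+z(\theta)+\OO(|\theta|^{\beta_1})\quad\text{and}\quad z(\theta)^2=\OO(|\theta|^{\beta_1})\qquad\text{as }\theta\to0.
\end{equation}

Following \cite{CJR}, a symmetric admissible $X$ is called \emph{repaired} if $R_\alpha=\varnothing$, and \emph{asymptotically repairable} if $R_\alpha=\{2\}$ and $\mu_2<0$. For symmetric admissible $X$, the potential kernel ($\alpha\ge1$) and the Green's function ($\alpha<1$) are
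\[
a_X(x)=\sum_{n\ge0}\big(p^n_X(x)-p^n_X(0)\big),\qquad g_X(x)=\sum_{n\ge0}p^n_X(x).
\]

\section{Results}\label{sec:results}

\subsection{Local central limit theorem}

\begin{theorem}\label{thm:lclt}
Let $X$ be admissible with index $\alpha\in(0,2)$. If $X$ is aperiodic, then for all $n\ge1$,
\[
\sup_{x\in\Z}\big|p^n_X(x)-p^n_{\bar X}(x)\big|\lesssim n^{-\frac{\beta_1+1-\alpha}{\alpha}}.
\]
For a general span $h$, the same bound holds for $|h^{-1}p^n_X(x)-p^n_{\bar X}(x)|$ on $nx_0+h\Z$, where $x_0$ is any atom of $X$.
\end{theorem}

The first assertion is \cite[Theorem 3.1]{CJR}. Aperiodicity is implicit there: the proof uses \eqref{eq:span} with $h=1$, and \eqref{eq:main} is false for $h>1$ (see Section \ref{sec:disc}). Our argument also gives \cite[Corollary 3.2]{CJR}.

\begin{corollary}\label{cor:repair}
Let $X$ be aperiodic and asymptotically repairable, and let $\bar Z\sim\mathcal N(0,2|\mu_2|)$ be independent of $\bar X$. Then
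\[
\sup_{x\in\Z}\big|p^n_X(x)-p^n_{\bar X+\bar Z}(x)\big|\lesssim n^{-1-\frac1\alpha}.
\]
\end{corollary}

In \cite{CJR} the optimality of the rate is shown by examples. The next statement determines exactly which laws attain it.

\begin{proposition}\label{prop:sharp}
Let $X$ be admissible and aperiodic. The limit $K=\lim_{\theta\downarrow0}\theta^{-\beta_1}(\phi_X(\theta)-\phi_{\bar X}(\theta))$ exists. Put $k(t)=(\operatorname{Re}K+i\operatorname{Im}K\,\sgn t)|t|^{\beta_1}$ and
\[
U(y)=\frac1{2\pi}\int_\R k(t)\phi_{\bar X}(t)e^{-ity}\,dt .
\]
Then
\[
\lim_{n\to\infty}n^{\frac{\beta_1+1-\alpha}{\alpha}}\sup_{x\in\Z}\big|p^n_X(x)-p^n_{\bar X}(x)\big|=\sup_{y\in\R}|U(y)|,
\]
and this number is positive if and only if $K\ne0$.
\end{proposition}

For instance, $K=-\mu_\alpha^2/2$ for every repaired law.

\subsection{Potential kernel estimates}

\begin{theorem}\label{thm:green}
Let $X$ be aperiodic and repaired, with index $\alpha\in(2/3,2)$. Put
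\[
\eta=\frac{\alpha(3-\alpha)}{4+\alpha},\qquad G(\theta)=\frac1{1-\phi_X(\theta)}-\frac1{\mu_\alpha\theta^\alpha}\quad(0<\theta\le\pi),\qquad M=\frac1\pi\int_0^\pi G(\theta)\,d\theta .
\]
The following hold as $|x|\to\infty$.
\begin{itemize}
\item[(i)] For $\alpha>1$,
\[
a_X(x)=\frac{|x|^{\alpha-1}}{\pi\mu_\alpha}\int_0^\infty\frac{\cos t-1}{t^\alpha}\,dt+\frac{\pi^{-\alpha}}{\mu_\alpha(\alpha-1)}-M+\OO(|x|^{-\eta}).
\]
\item[(ii)] For $\alpha=1$, with $\gamma$ denoting Euler's constant,
\[
a_X(x)=-\frac{\log(\pi|x|)+\gamma}{\pi\mu_1}-M+\OO(|x|^{-2/5}).
\]
\item[(iii)] For $\alpha<1$,
\[
g_X(x)=\frac{|x|^{\alpha-1}}{\pi\mu_\alpha}\int_0^\infty\frac{\cos t}{t^\alpha}\,dt+\OO(|x|^{-\eta}).
\]
\end{itemize}
\end{theorem}

Up to an arbitrarily small correction, the decay exponents in \cite{CJR} are $\frac{2-\alpha}3$, $\frac13$ and $\frac{\alpha(2-\alpha)}{2+\alpha}$, respectively. Each is smaller than $\eta$ in its range of $\alpha$. The constant terms printed in \cite{CJR} differ from those above in sign and, for the first constant in (i), by a factor of $2$.

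\section{Discussion and generalisations of the results}\label{sec:disc}

\subsection*{Comparison with the original proof}
The proof in \cite[Section 6]{CJR} studies the relative error after $n$ steps,
\[
F_n(\theta)=\frac{\phi_X(\theta n^{-1/\alpha})^n}{\phi_{\bar X}(\theta)}-1 .
\]
It is controlled through the fractional cumulant expansion of $\log\phi_X$, which is available only near the origin. One must therefore choose a window $|\theta|<\varepsilon n^{1/\alpha}$, bound the lattice tail and the stable tail outside it, and estimate $F_n$ uniformly in $n$ inside it. The last step needs care, since $F_n$ is exponentially large in part of the window when $\operatorname{Re}K>0$.

We use the absolute error after one step instead. It never exceeds $2$, so its bound near the origin extends at once to $\R$. The logarithm, the cumulants, the window, the two tail integrals and the estimate of $F_n$ all disappear. The number of steps enters only through the factorisation of $u^n-v^n$.

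\subsection*{Periodic walks}
Admissibility does not imply aperiodicity, because $2X$ is admissible whenever $X$ is. If $h>1$, then $p^n_X$ vanishes on some residue class modulo $h$. On the other hand,
\[
p^n_{\bar X}(x)=n^{-1/\alpha}p^1_{\bar X}\big(\varrho+n^{-1/\alpha}(x-n\varrho)\big)
\]
has supremum of order $n^{-1/\alpha}$ on every class, since $p^1_{\bar X}$ is continuous. As $\beta_1>\alpha$, the bound \eqref{eq:main} fails. The second assertion of Theorem \ref{thm:lclt} replaces it.

\subsection*{Linear terms}
When $\alpha>1$, the notation of \cite{CJR} formally allows a term $\mu_1|\theta|$ besides the drift. This term vanishes under the hypotheses of their theorem, since $X$ is attracted to an $\alpha$-stable law and so has a finite mean. Definition \ref{def:adm} therefore loses no generality. When $\alpha<1$ and $1\in R_\alpha$, one may prefer to include the drift in $\bar X$. The proof below also covers this choice: here $\beta_1\le1$, and a translation changes $\phi_{\bar X}$ by $\OO(|\theta|)$ without changing its modulus.

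\subsection*{Other approximations and higher dimensions}
Let $X$ take values in $\Z^d$, with $|\phi_X|<1$ on $[-\pi,\pi]^d\setminus\{0\}$. Let $Y$ satisfy $|\phi_Y(\theta)|\le e^{-\mu|\theta|^\alpha}$ on $\R^d$ for some $\mu>0$, and suppose that $\phi_X-\phi_Y=\OO(|\theta|^b)$ for some $b>\alpha$. The same proof bounds $\sup_{\Z^d}|p^n_X-p^n_Y|$ by a constant times $n^{1-(b+d)/\alpha}$.

\section{Proofs of the local central limit theorems}\label{sec:lclt}

\begin{proof}[Proof of Theorem \ref{thm:lclt}]
Let $X$ be aperiodic, and put $b=\beta_1$, $\psi=\phi_{\bar X}$ and $f=\phi_X\mathbf 1_{[-\pi,\pi]}$. By \eqref{eq:local}, both $f$ and $\psi=e^z$ equal $1+z+\OO(|\theta|^b)$ near the origin. Since $|f-\psi|\le2$ everywhere, there is a constant $C$ with
\begin{equation}\label{eq:A}
|f(\theta)-\psi(\theta)|\le C|\theta|^b\qquad\text{for all }\theta\in\R.
\end{equation}
The function $(1-|f(\theta)|)/|\theta|^\alpha$ is continuous on $0<|\theta|\le\pi$, and positive there by \eqref{eq:span}. It tends to $\mu_\alpha$ at the origin, by \eqref{eq:A} and $b>\alpha$. Its infimum $c$ on this set therefore lies in $(0,\mu_\alpha]$. As $1-t\le e^{-t}$, we get
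\begin{equation}\label{eq:B}
|f(\theta)|,\ |\psi(\theta)|\le e^{-c|\theta|^\alpha}\qquad\text{for all }\theta\in\R.
\end{equation}
Now use Fourier inversion and the inequality $|u^n-v^n|\le n|u-v|\max(|u|,|v|)^{n-1}$. For $x\in\Z$ and $n\ge2$,
\begin{align*}
\big|p^n_X(x)-p^n_{\bar X}(x)\big|
&=\frac1{2\pi}\left|\int_\R\big(f(\theta)^n-\psi(\theta)^n\big)e^{-ix\theta}\,d\theta\right|\\
&\le\frac{Cn}{2\pi}\int_\R|\theta|^be^{-c(n-1)|\theta|^\alpha}\,d\theta
=\frac{C\,\Gamma\big(\frac{b+1}\alpha\big)}{\pi\alpha}\,\frac{n}{(c(n-1))^{\frac{b+1}\alpha}}
\lesssim n^{-\frac{b+1-\alpha}{\alpha}}.
\end{align*}
The case $n=1$ holds because $f$ and $\psi$ are integrable. For a general span $h$, replace $[-\pi,\pi]$ by $[-\pi/h,\pi/h]$. The inverse Fourier transform of $f^n$ then equals $h^{-1}p^n_X$ on $nx_0+h\Z$, and the rest is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:repair}]
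Take $b=2\alpha$ and $\psi(\theta)=\phi_{\bar X+\bar Z}(\theta)=e^{-\mu_\alpha|\theta|^\alpha+\mu_2\theta^2}$. Near the origin, both $f$ and $\psi$ equal $1-\mu_\alpha|\theta|^\alpha+\mu_2\theta^2+\OO(|\theta|^{2\alpha})$, which gives \eqref{eq:A}. Since $\mu_2<0$, \eqref{eq:B} still holds. The last display of the previous proof now gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We keep the notation of the proof of Theorem \ref{thm:lclt}. Near the origin,
\[
f-\psi=(\phi_X-1-z)-z^2/2+o(|\theta|^b).
\]
For $\theta>0$ this is a finite linear combination of powers $\theta^\beta$ with $\beta\ge b$, plus $o(\theta^b)$. Hence $K$ exists. Taking complex conjugates for $\theta<0$, we find $f-\psi=k+o(|\theta|^b)$.

Taylor's formula on the segment from $v$ to $u$ gives
\[
|u^n-v^n-nv^{n-1}(u-v)|\le\tbinom n2|u-v|^2\max(|u|,|v|)^{n-2}.
\]
Put $m=n-1\ge2$. By \eqref{eq:A} and \eqref{eq:B}, uniformly in $x\in\Z$,
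\[
p^n_X(x)-p^n_{\bar X}(x)=\frac n{2\pi}\int_\R(f-\psi)\,\psi^m e^{-ix\theta}\,d\theta+\OO\big(n^{2-\frac{2b+1}\alpha}\big).
\]
The error is $o(n^{1-(b+1)/\alpha})$, because $b>\alpha$. Substitute $\theta=tm^{-1/\alpha}$ in the integral. The function $m^{b/\alpha}(f-\psi)(tm^{-1/\alpha})$ converges to $k(t)$ and is bounded in modulus by $C|t|^b$. Dominated convergence thus gives, uniformly in $x$,
\[
n^{\frac{b+1-\alpha}\alpha}\big(p^n_X(x)-p^n_{\bar X}(x)\big)=U\big(\varrho+m^{-1/\alpha}(x-m\varrho)\big)+o(1).
\]
The arguments of $U$ form a grid of mesh $m^{-1/\alpha}$, and $U$ is bounded and continuous. The supremum of $|U|$ over the grid therefore tends to $\sup_\R|U|$. Finally, $U\equiv0$ if and only if $K=0$, by injectivity of the Fourier transform.
\end{proof}

\section{Proof of the Green's function and potential kernel expansions}\label{sec:green}

\begin{proof}[Proof of Theorem \ref{thm:green}]
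Put $w=1-\phi_X$, which is real by symmetry. By the choice of $c$ in \eqref{eq:B},
\begin{equation}\label{eq:lower}
w(\theta)\ge1-|\phi_X(\theta)|\ge c\,\theta^\alpha\qquad\text{for }0<\theta\le\pi.
\end{equation}
Since $X$ is repaired, it follows that $|G(\theta)|\lesssim\theta^{2-\alpha}$. Extend $G$ by zero outside $(0,\pi]$. We claim that
\begin{equation}\label{eq:decay}
\widehat G(x):=\int_\R G(\theta)e^{ix\theta}\,d\theta=\OO(|x|^{-\eta}).
\end{equation}

Let $|x|\ge4$, $s=\pi/|x|$ and $\varepsilon=s^{\alpha/(4+\alpha)}$, so that $s<\varepsilon<1$. As $e^{ixs}=-1$,
\[
2|\widehat G(x)|\le\int_\R|G(\theta+s)-G(\theta)|\,d\theta .
\]
The range $\theta<\varepsilon$ contributes $\OO(\varepsilon^{3-\alpha})$, and the range $\theta>\pi-s$ contributes $\OO(s)$. For the remaining range, note that $2w(\theta)=\E|e^{i\theta X}-1|^2$. The triangle inequality in $L^2$ gives
\[
\big|\sqrt{w(\theta+s)}-\sqrt{w(\theta)}\big|\le\sqrt{w(s)}\lesssim s^{\alpha/2}.
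\]
The same holds with $\mu_\alpha\theta^\alpha$ in place of $w(\theta)$. Apply $|u^{-2}-v^{-2}|\le2|u-v|/\min(u,v)^3$ to each of the two terms of $G$, and use \eqref{eq:lower}. This yields $|G(\theta+s)-G(\theta)|\lesssim s^{\alpha/2}\theta^{-3\alpha/2}$ on $[\varepsilon,\pi-s]$. Since $3\alpha/2>1$ and $\eta<1$,
\[
|\widehat G(x)|\lesssim\varepsilon^{3-\alpha}+s^{\alpha/2}\varepsilon^{1-3\alpha/2}+s=2s^\eta+s\le 3s^\eta,
\]
which is \eqref{eq:decay}.

By \eqref{eq:lower} and Fubini's theorem, we may sum the inversion formula over $n$. For $\alpha\ge1$ we also use $1-\cos\theta x\le\theta^2x^2/2$, and obtain
\[
a_X(x)=\frac1\pi\int_0^\pi\frac{\cos\theta x-1}{w(\theta)}\,d\theta=\frac1{\pi\mu_\alpha}\int_0^\pi\frac{\cos\theta x-1}{\theta^\alpha}\,d\theta-M+\OO(|x|^{-\eta}).
\]
For $\alpha<1$ we obtain
\[
g_X(x)=\frac1\pi\int_0^\pi\frac{\cos\theta x}{w(\theta)}\,d\theta=\frac1{\pi\mu_\alpha}\int_0^\pi\frac{\cos\theta x}{\theta^\alpha}\,d\theta+\OO(|x|^{-\eta}).
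\]
If $\alpha\ne1$, write $\int_0^\pi=\int_0^\infty-\int_\pi^\infty$ and substitute $t=\theta|x|$ in the first integral. Integration by parts gives $\int_\pi^\infty\theta^{-\alpha}\cos\theta x\,d\theta=\OO(|x|^{-1})$, and for $\alpha>1$ we have $\int_\pi^\infty\theta^{-\alpha}\,d\theta=\pi^{1-\alpha}/(\alpha-1)$. This proves (i) and (iii). Part (ii) follows from the classical formula
\[
\int_0^T\frac{1-\cos t}{t}\,dt=\log T+\gamma+\OO(T^{-1})
\]
with $T=\pi|x|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKV} J.~Banys, N.~Kalinauskait\.e and P.~Vaitkus. On the rate of convergence in the local theorem with limiting stable distributions. \emph{Liet. Mat. Rink.} 11(3):511--516, 1971.

\bibitem{BF} C.~Berg and G.~Forst. \emph{Potential Theory on Locally Compact Abelian Groups}. Springer, 1975.

\bibitem{Ber} H.~Bergstr\"om. On asymptotic expansions of probability functions. \emph{Skand. Aktuarietidskr.} 34:1--34, 1951.

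\bibitem{BTW} P.~Brenner, V.~Thom\'ee and L.~B. Wahlbin. \emph{Besov Spaces and Applications to Difference Methods for Initial Value Problems}. Lecture Notes in Math. 434, Springer, 1975.

\bibitem{CJR} L.~Chiarini, M.~Jara and W.~M. Ruszel. Fractional Edgeworth expansions for one-dimensional heavy-tailed random variables and applications. \emph{Electron. J. Probab.} 28, no.~108, 1--42, 2023. Statements are numbered as in arXiv:2101.01609.

\bibitem{FJL} M.~Foondun, M.~Joseph and S.-T. Li. An approximation result for a class of stochastic heat equations with colored noise. arXiv:1611.06829.

\bibitem{IL} I.~A. Ibragimov and Yu.~V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.

\bibitem{J} M.~Joseph. An invariance principle for the stochastic heat equation. arXiv:1706.05564.

\bibitem{JKM} M.~Joseph, D.~Khoshnevisan and C.~Mueller. Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. arXiv:1404.6911.

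\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LR} P.~D. Lax and R.~D. Richtmyer. Survey of the stability of linear finite difference equations. \emph{Comm. Pure Appl. Math.} 9:267--293, 1956.

\bibitem{Lin} J.~W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} 15:211--225, 1922.

\bibitem{RY} S.~T. Rachev and J.~E. Yukich. Rates for the CLT via new ideal metrics. \emph{Ann. Probab.} 17(2):775--788, 1989.

\bibitem{SW} Z.~Szewczak and M.~Weber. Classical and almost sure local limit theorems. arXiv:2208.02700.

\bibitem{Zyg} A.~Zygmund. \emph{Trigonometric Series}, Vol.~I, 2nd edition. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
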